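\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\proof}{{\noindent \rm\bf Proof. }}
\newcommand{\qed}{{$\diamond$ \bigskip}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\title{\bf
Critical classes, \\
products of basic spin characters, \\
and Steinberg-like characters \\ of the alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A character of a finite group is Steinberg-like for a prime $p$ if it
vanishes on all elements of order divisible by $p$ and its degree is the
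order of a Sylow $p$-subgroup.
Malle and Zalesski determined the simple groups with such a character,
except for the alternating groups at the prime~$2$.
We settle this remaining case: for $n\ge 5$, the group $A_n$ has a
Steinberg-like character for $p=2$ exactly when $n$ is $6$, $2^k$ or $2^k+1$,
and we list all these characters.
More generally, for $n\ge 9$ every character of $A_n$ of degree at most
$2^{n-2}$ that vanishes on the elements of even order is a sum of products of
basic spin characters.
The same products halve the known bound for even-cycle-intersecting
families in $S_n$ when $n$ is odd.
A construction attains the new bound infinitely often, and it disproves a
conjecture of Lindzey for almost all~$n$.
\end{abstract}

\section{Introduction}

The Steinberg character of a simple group $G$ of Lie type in
characteristic~$p$ vanishes on the $p$-singular elements, and its degree is
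the $p$-part $|G|_p$ of the group order.
A character with the first property is called {\em $p$-vanishing}.
Its degree is always a multiple of $|G|_p$, and it is called
{\em Steinberg-like} if the degree equals $|G|_p$.
It need not be irreducible, nor belong to a projective module.
Malle and Zalesski \cite{MZ} determined for every finite simple group the
primes for which it has a Steinberg-like character, with one exception.
\smallskip

{\bf Problem } For which $n$ does the alternating group $A_n$ have a
Steinberg-like character for the prime $2$?
\medskip

Examples for $n=2^k$ and $n=2^k+1$, built from hook characters, are given
in~\cite{MZ}. To our knowledge, the problem has remained open since then.
One difficulty is that $|A_n|_2$ grows exponentially with $n$, so that a very
large number of irreducible characters are small enough to be constituents.

\smallskip

We show that for $n\ge 5$ the only further case is $n=6$, and we find all the
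characters in question.
The method comes from Bessenrodt's work on the Saxl conjecture \cite{B}.
There, the staircase character is factored through the basic spin character,
whose square is the sum of the hook characters, and multiplicities in
products are compared on {\em critical classes}, which separate just two
irreducible characters.
Both ideas apply to arbitrary $2$-vanishing characters.
Factoring through the basic spin character forces a constituent labelled by a
partition into distinct parts.
For odd $n$, the critical classes of $n$-cycles split the sum of the hooks
into two $2$-vanishing halves.
We add an inequality for hooks and near hooks, which shows by induction that
all other $2$-vanishing characters are too large.

\smallskip

The paper is organized as follows.
Section~2 fixes the notation, recalls the facts on spin characters that we
need, and ends with a lemma on restrictions of $2$-vanishing characters.
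In Section~3 we decompose the products of basic spin characters and find the
constituent with distinct parts.
Section~4 contains the inequality and the main results.
The $2$-vanishing characters of small degree are determined in
Theorem~\ref{gap} and Corollary~\ref{gapAn}, and the problem above is
solved in Theorem~\ref{main}.
In Section~5 we turn to families of permutations in which all quotients have
even order. We improve Lindzey's recent bound \cite{L} for odd $n$, obtain the
exact maximum for $n=2^k+2^j-1$, and show that, contrary to
\cite[Conjecture~16]{L}, Sylow $2$-subgroups are rarely extremal.

\section{Preliminaries}

Let $D(n)$ and $O(n)$ be the sets of partitions of $n$ into distinct parts and
into odd parts, respectively; they have the same cardinality.
The irreducible character of $S_n$ labelled by $\la$ is $[\la]$, the transpose
of $\la$ is $\la'$, and $\circ$ denotes the outer product.
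We write $\uparrow$ and $\downarrow$ for induction from $A_n$ to $S_n$ and for
restriction.
With $s(n)$ the number of ones in the binary expansion of $n$, we have
$|S_n|_2=2^{n-s(n)}$.
Characters are always non-zero.
For the branching rule, the rules of Pieri and Murnaghan--Nakayama and the hook
formula we refer to~\cite{JK}.

For $\mu\ne\mu'$, the characters $[\mu]$ and $[\mu']$ restrict to the same
irreducible character $\{\mu\}$ of $A_n$.
For $\mu=\mu'$, the restriction is a sum $\{\mu\}_++\{\mu\}_-$.
Hence for a character $\psi$ of $A_n$, the induced character $\psi\!\uparrow$
determines all multiplicities in $\psi$, except that for $\mu=\mu'$ it only
determines the sum of the multiplicities of $\{\mu\}_+$ and~$\{\mu\}_-$.

\medskip

Let $n\ge 4$, and let $\tilde S_n$ and $\tilde A_n$ be the double covers.
The following facts may be found in \cite{Schur,St} and are summarized in
\cite[Section~2]{B}.
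Each $\la\in D(n)$ labels either one spin character $\gen{\la}$ or an associate
pair $\gen{\la}_\pm$ of $\tilde S_n$.
Let $\hat{\gen{\la}}$ be this character or the sum of the pair.
It vanishes on all elements that do not project to a cycle type in $O(n)$.
A product of two spin characters is regarded as a character of $S_n$
(or of $A_n$).
We will use that $\hat{\gen{n}}\cdot\hat{\gen{\la}}$ is a positive multiple of
\begin{equation}\label{triangular}
\Phi_\la=[\la]+\sum_{\mu\lhd\la} g_{\la\mu}[\mu]\:,
\end{equation}
where $\lhd$ is the strict dominance order and the $g_{\la\mu}$ are the
coefficients of the Schur $P$-function $P_\la$ in the Schur basis; see
\cite[Section~9]{St} and \cite[III.8]{Mac}.
For the basic spin characters one has \cite[Proposition~3.1]{B}
\begin{equation}\label{hooksum}
\gen{n}_{(\pm)}\cdot\hat{\gen{n}}=\sum_{j=0}^{n-1}[n-j,1^j]=:H\:,
\end{equation}
where $\gen{n}_{(\pm)}$ means $\gen{n}$ for odd $n$ and either associate for
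even~$n$.

For even $n$, both $\gen{n}_\pm$ restrict to the same irreducible character
$\xi$ of~$\tilde A_n$, of degree $2^{(n-2)/2}$.
For odd $n$, the restriction of $\gen{n}$ is a sum $\xi_++\xi_-$ of two
$\tilde S_n$-conjugate irreducible characters of degree $2^{(n-3)/2}$.
In this case the $n$-cycles give the critical classes for $\xi_\pm$.
The difference $\Delta=\xi_+-\xi_-$ vanishes except on the elements projecting
to $n$-cycles, and on these
\begin{equation}\label{critical}
\Delta=\pm\, i^{(n-1)/2}\sqrt n\:,\qquad \xi_++\xi_-=\pm1\:.
\end{equation}

\begin{df}
Let $d(n)$ be the smallest degree of a $2$-vanishing character of $S_n$.
\end{df}

A permutation has even order if and only if it has a cycle of even length.
Such a cycle is still present after multiplication by a disjoint permutation.
This is the reason for the following lemma.

\begin{lm}\label{restrict}
Let $\Psi$ be a $2$-vanishing character of $S_n$, and let $n=k+l$.
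\begin{enumerate}
\item[(1)] The degree $\Psi(1)$ is divisible by $2^{n-s(n)}$.
\item[(2)] For characters $\alpha$ of $S_k$ and $\beta$ of $S_l$ we have
$$\gen{\Psi,\alpha\circ\beta}=\gen{\Psi,\alpha\circ(\sgn\cdot\beta)}\:.$$
In particular, $[\la]$ and $[\la']$ have the same multiplicity in $\Psi$.
\item[(3)] Let $[\la]$ be a constituent of $\Psi$, and let $\mu$ be a partition
of $k$ contained in~$\la$.
Then $[\mu]$ has multiplicity at least $d(l)$ in $\Psi\!\downarrow_{S_k}$.
\end{enumerate}
\end{lm}

\proof
The restriction of $\Psi$ to a Sylow $2$-subgroup is a multiple of the regular
character, which gives (1).
If $y\in S_l$ has even order, then $\Psi(xy)=0$ for all $x\in S_k$.
Since odd permutations have even order, (2) follows by Frobenius reciprocity.
For (3), write
$\Psi\!\downarrow_{S_k\times S_l}=\sum_\mu[\mu]\times\Psi_\mu$.
As the $[\mu]$ are linearly independent, each $\Psi_\mu$ vanishes on the
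elements of even order.
The multiplicity in question is $\Psi_\mu(1)$, and it is non-zero by the
branching rule.
\qed

\section{Products of basic spin characters}

We split the sum of the hooks according to the parity of the leg length:
$$
H^+=\sum_{j\text{ even}}[n-j,1^j]\:,\qquad
H^-=\sum_{j\text{ odd}}[n-j,1^j]\:.
$$
Both characters have degree $2^{n-2}$.
Sums of this kind underlie the examples in \cite{MZ}.
We obtain them here from the critical classes, by the difference argument of
\cite[Lemma~2.3]{B}.

\begin{prop}\label{products}
Let $n\ge4$.
\begin{enumerate}
\item[(1)] For even $n$, the characters $H$ and $\xi^2$ are $2$-vanishing, and
$\xi^2\!\uparrow\,=H$.
\item[(2)] For odd $n$, the characters $H^\pm$, $\xi_\pm^2$ and $\xi_+\xi_-$ are
$2$-vanishing. With $\eps=(-1)^{(n-1)/2}$, read as a sign, we have
$$\xi_+^2\!\uparrow\,=\xi_-^2\!\uparrow\,=H^{\eps}\:,\qquad
(\xi_+\xi_-)\!\uparrow\,=H^{-\eps}\:,\qquad \xi_+^2\ne\xi_-^2\:.$$
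\item[(3)] Let $\psi$ be a character of $A_n$.
If $n$ is even and $\psi\!\uparrow\,=aH$, then $\psi=a\xi^2$.
If $n$ is odd and $\psi\!\uparrow\,=aH^++bH^-$, then $\psi$ is a sum of $a+b$
characters taken from $\xi_+^2$, $\xi_+\xi_-$, $\xi_-^2$.
\end{enumerate}
\end{prop}

\proof
By (\ref{hooksum}), $H$ is $2$-vanishing.
For even $n$ it restricts to $2\xi^2$ and vanishes outside $A_n$, which
gives~(1).

Let $n$ be odd.
The value of $[\la]$ on an $n$-cycle is $(-1)^j$ for $\la=(n-j,1^j)$, and it is
$0$ if $\la$ is not a hook.
By column orthogonality, $H^+-H^-$ is $n$ on the $n$-cycles and $0$ elsewhere.
Thus $H^+$ and $H^-$ are $2$-vanishing.
By (\ref{hooksum}) and (\ref{critical}), on $A_n$ we have
$$H^++H^-=(\xi_++\xi_-)^2\:,\qquad H^+-H^-=\eps(\xi_+-\xi_-)^2\:.$$
Therefore $H^\eps\!\downarrow\,=\xi_+^2+\xi_-^2$ and
$H^{-\eps}\!\downarrow\,=2\xi_+\xi_-$.
Since $\xi_+$ and $\xi_-$ are conjugate and $H^\pm$ vanish outside $A_n$, the
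formulae for the induced characters follow.
Finally, $\xi_+^2-\xi_-^2=(\xi_++\xi_-)\Delta$ is supported on the $n$-cycles
and is non-zero there.
This proves the remaining claims in~(2).

For even $n$ no hook is symmetric, so $\psi$ is determined by
$\psi\!\uparrow$.
For odd $n$ there is one symmetric hook $\mu$, and $[\mu]$ occurs once
in~$H^\eps$.
The characters $\xi_+^2$ and $\xi_-^2$ are different and both induce
to~$H^\eps$.
Hence one of them contains $\{\mu\}_+$ and the other contains $\{\mu\}_-$.
Now (3) follows by comparing multiplicities.
\qed

In \cite{B}, the starting point is that the staircase character is a multiple
of a single product with a basic spin character.
For general $2$-vanishing characters we have the following substitute.

\begin{lm}\label{distinct}
Let $n\ge 4$, and let $\Psi$ be a $2$-vanishing character of $S_n$.
If $\la$ is lexicographically largest such that $[\la]$ is a constituent
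of~$\Psi$, then $\la\in D(n)$.
\end{lm}

\proof
The class functions vanishing on the elements of even order form a space of
dimension $|O(n)|=|D(n)|$.
It contains the products $\hat{\gen{n}}\cdot\hat{\gen{\nu}}$ for $\nu\in D(n)$,
and hence the $\Phi_\nu$.
These are linearly independent by (\ref{triangular}), so they form a basis.
Write $\Psi=\sum_\nu a_\nu\Phi_\nu$.
By (\ref{triangular}) again, $\la$ is the lexicographically largest $\nu$ with
$a_\nu\ne0$.
\qed

\section{Near hooks and the Steinberg-like characters}

For a $2$-vanishing character $\Psi$ of $S_k$, $k\ge5$, we consider the
multiplicities of the hooks, the $2$-part partitions and the {\em near hooks}:
$$
m_j=\gen{\Psi,[k-j,1^j]}\:,\quad
t_i=\gen{\Psi,[k-i,i]}\:,\quad
u_j=\gen{\Psi,[k-2-j,2,1^j]}\:.
$$
Here $0\le j\le k-1$ for $m_j$, and $0\le j\le k-4$ for $u_j$.
Note that $m_0=t_0$, $m_1=t_1$ and $u_0=t_2$.
By Lemma~\ref{restrict}(2), $m_j=m_{k-1-j}$ and $u_j=u_{k-4-j}$.

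\begin{lm}\label{relations}
Let $\Psi$ be a $2$-vanishing character of $S_k$, $k\ge 5$.
\begin{enumerate}
\item[(1)] For $1\le b\le k-1$ we have \
$m_{b-1}+m_b=\sum_{i=0}^{\min(b,k-b)}t_i$.
\\
In particular, $m_2=t_0+t_2$.
\item[(2)] For $0\le j\le k-5$ we have \ $u_j+u_{j+1}\ge u_0+u_1$.
\item[(3)] Let $[a,b]$ be a constituent of $\Psi$.
If $b\ge4$, then $[a,b-2,1^2]$ is a constituent of $\Psi$.
If $2\le b<a-2$, then $[a-2,b,1^2]$ is a constituent of $\Psi$.
\end{enumerate}
\end{lm}

\proof
By Lemma~\ref{restrict}(2), the characters $[k-b]\circ[1^b]$ and
$[k-b]\circ[b]$ have the same scalar product with $\Psi$.
Expanding both by Pieri's rule gives (1).

For (2), set $b=j+2$ and $a=k-1-b$, so that $c=\min(a,b)\ge2$.
We compare $[a]\circ[1]\circ[1^b]$ with $[a]\circ[1]\circ[b]$ in the same way.
The scalar product of $\Psi$ with the first character is
$$(m_{b-1}+m_b)+(m_b+m_{b+1})+u_j+u_{j+1}\:.$$
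The second character is $\sum_{i=0}^c[k-1-i,i]\circ[1]$, and its scalar product
with $\Psi$ is
$$\sum_{i=0}^{c}t_i+\sum_{i=1}^{c'}t_i+
\sum_{i=1}^c\gen{\Psi,[k-1-i,i,1]}\:,$$
where $c'=c+1$ if $a\ne b$, and $c'=c$ if $a=b$.
By (1), the two brackets in the first expression are
$\sum_{i=0}^ct_i$ and $\sum_{i=0}^{c'}t_i$, in some order.
Hence
$$u_j+u_{j+1}=\sum_{i=1}^c\gen{\Psi,[k-1-i,i,1]}-t_0
\ \ge\ m_2+u_1-t_0=u_0+u_1\:.$$

For (3), let $\nu=(a,b-2)$ or $\nu=(a-2,b)$, respectively.
The virtual character $[\nu]\circ[2]-[\nu]\circ[1^2]$ is orthogonal to $\Psi$.
Its positive terms arise by adding a horizontal domino to $\nu$, and they
include $[a,b]$.
Its negative terms arise by adding a vertical domino.
As $\nu_1>\nu_2>0$, the only negative term is $[\nu_1,\nu_2,1^2]$, which
must therefore occur in~$\Psi$.
\qed

Thus a few constituents with a long first row force a whole chain of hooks and
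near hooks. Adding up their degrees gives the inequality that we need.

\begin{prop}\label{inequality}
For every $2$-vanishing character $\Psi$ of $S_k$, $k\ge5$, we have
$$\Psi(1)\ \ge\ 2^{k-2}(t_0+t_1+u_0)+(k-4)\,2^{k-3}(u_0+u_1)\:.$$
\end{prop}

\proof
By Lemma~\ref{relations}(1), the hooks contribute to $\Psi(1)$ the amount
\begin{align*}
\sum_{j=0}^{k-1}\binom{k-1}{j}m_j
&=\sum_{b=1}^{k-1}\binom{k-2}{b-1}(m_{b-1}+m_b)\\
&\ge 2^{k-2}(t_0+t_1)+(2^{k-2}-2)u_0\:.
\end{align*}
Decomposing $[k-2-j,1^{j+1}]\circ[1]$ shows that the near hook character
$[k-2-j,2,1^j]$ has degree $k\binom{k-2}{j+1}-\binom{k}{j+2}$.
This equals $y_{j-1}+y_j$, where
$$y_j=k\binom{k-3}{j+1}-\binom{k-1}{j+2}\qquad(-1\le j\le k-4)\:.$$
We have $y_j>0$, because the quotient of the second binomial coefficient by
the first is $\frac{(k-1)(k-2)}{(j+2)(k-3-j)}\le k-1$.
Moreover, $y_{-1}=y_{k-4}=1$, and the sum of all $y_j$ is
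$k2^{k-3}-(2^{k-1}-2)=(k-4)2^{k-3}+2$.
By Lemma~\ref{relations}(2), the near hooks therefore contribute
$$u_0+u_{k-4}+\sum_{j=0}^{k-5}y_j(u_j+u_{j+1})\ \ge\
2u_0+(k-4)2^{k-3}(u_0+u_1)\:.$$
Adding the two contributions gives the claim.
\qed

Next we combine Lemma~\ref{relations} with the results of Section~3.

\begin{lm}\label{cases}
Let $\Psi$ be a $2$-vanishing character of $S_n$, $n\ge5$.
Then one of the following holds.
\begin{enumerate}
\item[(i)] $\Psi=t_0H^++t_1H^-$, where $t_0=t_1$ if $n$ is even.
\item[(ii)] $\Psi$ has a constituent $[a,b]$ with $b\ge2$.
\item[(iii)] $\Psi$ has a constituent $[\la]$ where $\la\in D(n)$ has at least
three parts.
\end{enumerate}
\end{lm}

\proof
Assume that (ii) fails.
Then Lemma~\ref{relations}(1) gives $m_j=t_0$ for even $j$ and $m_j=t_1$ for
odd $j$.
If $n$ is even, then $t_0=m_0=m_{n-1}=t_1$.
So the hooks in $\Psi$ add up to $t_0H^++t_1H^-$, and by
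Proposition~\ref{products} this vanishes on the elements of even order.
If the rest of $\Psi$ is non-zero, it is a $2$-vanishing character with no
constituent labelled by a partition with at most two parts.
Lemma~\ref{distinct} then gives (iii).
\qed

\begin{theorem}\label{gap}
Let $n\ge9$, and let $\Psi$ be a $2$-vanishing character of $S_n$ with
$\Psi(1)\le2^{n-1}$.
If $n$ is even, then $\Psi=H$.
If $n$ is odd, then $\Psi$ is one of $H^+$, $H^-$, $2H^+$, $2H^-$, $H$.
\end{theorem}

\proof
We use induction on $n$. Then
\begin{equation}\label{even}
d(l)\ge2^{l-1}\quad\text{ for all even $l$ with $2\le l<n$ and $l\ne6$}\:;
\end{equation}
for $l=2,4,8$ this is Lemma~\ref{restrict}(1), and for $l\ge10$ it follows from
the induction hypothesis.
In case (i) of Lemma~\ref{cases} the assertion is clear.
So we have to show that $\Psi(1)>2^{n-1}$ in cases (ii) and (iii).

Call a partition $\la$ of $n$ {\em wide} if it contains $(6,2,1)$ and, in the
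case $n=13$, also has $\la_1\ge7$.
Suppose first that $\Psi$ has a constituent $[\la]$ with $\la$ wide.
We choose
$$
k=\left\{\begin{array}{ll}
6&\text{if } n=14\\
7&\text{if $n$ is odd and } n\ne13\\
8&\text{if $n$ is even and } n\ne14\\
9&\text{if } n=13\:.
\end{array}\right.
$$
Then (\ref{even}) applies to $l=n-k$.
In all cases $\la$ contains $(k-2,2)$ and $(k-3,2,1)$.
For $k\le7$ it also contains $(k-1,1)$, and for $k=6$ it also contains $(k)$.
By Lemma~\ref{restrict}(3), each of the corresponding characters has
multiplicity at least $2^{l-1}$ in the $2$-vanishing character
$\Psi\!\downarrow_{S_k}$.
Proposition~\ref{inequality} now gives
$\Psi(1)\ge c_k\,2^{k-3}\,2^{l-1}$, with $c_6=c_7=c_8=10$ and $c_9=12$.
Hence
$$\Psi(1)\ge10\cdot2^{n-4}>2^{n-1}\:.$$

Now consider case (ii).
By Lemma~\ref{relations}(3), $\Psi$ contains $[a,b-2,1^2]$ if $b\ge4$, and it
contains $[a-2,b,1^2]$ if $b\le3$.
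The first part of the new partition is at least
$\min(\lceil n/2\rceil,n-5)$, so the partition is wide for $n\ge11$.
For $n=9$ it is $(5,2,1^2)$ or $(4,3,1^2)$.
For $n=10$ it is $(5,3,1^2)$ or the wide partition $(6,2,1^2)$.

In case (iii), $\la$ is wide unless $\la_1\le5$, or $\la_1=6$ and $n=13$.

The partitions that remain in the two cases are listed here, with their degrees
from the hook formula:
\begin{center}
\small
\begin{tabular}{|c|c||l|}
\hline\hline
$n$ & $2^{n-1}$ & $\la$ : degree of $[\la]$\\
\hline
9 & 256 & $(5,2,1^2)$: 189, \ $(4,3,1^2)$: 216, \ $(5,3,1)$: 162, \ $(4,3,2)$: 168\\
10 & 512 & $(5,3,1^2)$: 567, \ $(5,4,1)$: 288, \ $(5,3,2)$: 450, \ $(4,3,2,1)$: 768\\
11 & 1024 & $(5,4,2)$: 990, \ $(5,3,2,1)$: 2310\\
12 & 2048 & $(5,4,3)$: 2112, \ $(5,4,2,1)$: 5775\\
13 & 4096 & $(6,5,2)$: 5148, \ $(6,4,3)$: 6435,\\
   &      & $(6,4,2,1)$: 17160, \ $(5,4,3,1)$: 15015\\
14 & 8192 & $(5,4,3,2)$: 48048\\
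15 & 16384 & $(5,4,3,2,1)$: 292864\\
\hline\hline
\end{tabular}
\end{center}
The two staircases have degree larger than $2^{n-1}$.
The other partitions are not symmetric and have degree larger than $2^{n-2}$.
As $[\la']$ occurs in $\Psi$ together with $[\la]$, we get $\Psi(1)>2^{n-1}$ in
every case.
\qed

If $\psi$ is a $2$-vanishing character of $A_n$, then $\psi\!\uparrow$ is a
$2$-vanishing character of $S_n$ of twice the degree.
So Theorem~\ref{gap} and Proposition~\ref{products} yield:

\begin{cor}\label{gapAn}
Let $n\ge9$. The $2$-vanishing characters of $A_n$ of degree at most $2^{n-2}$
are the following.
\begin{enumerate}
\item[(1)] For even $n$, the character $\xi^2$, of degree $2^{n-2}$.
\item[(2)] For odd $n$, the characters $\xi_+^2$, $\xi_+\xi_-$, $\xi_-^2$, of
degree $2^{n-3}$, and the sums of two of them, not necessarily distinct.
\end{enumerate}
\end{cor}

We can now solve the problem stated in the introduction.

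\begin{theorem}\label{main}
Let $n\ge5$. The group $A_n$ has a Steinberg-like character for the prime $2$
if and only if $n=6$, or $n$ is of the form $2^k$ or $2^k+1$.
The complete list of these characters is as follows.
\begin{enumerate}
\item[(1)] For $n=2^k$: the character $\xi^2$, and for $n=8$ also $\{5,2,1\}$.
\item[(2)] For $n=2^k+1$: the three characters $\xi_+^2$, $\xi_+\xi_-$ and
$\xi_-^2$.
\item[(3)] For $n=6$: the two characters $\{3,2,1\}_\pm$.
\end{enumerate}
\end{theorem}

\proof
The listed characters have degree $|A_n|_2=2^{n-s(n)-1}$.
The spin products are $2$-vanishing by Proposition~\ref{products}.
The other three characters are irreducible of $2$-defect zero, so they are
$2$-vanishing as well.

Conversely, let $\psi$ be Steinberg-like.
Then $\Psi=\psi\!\uparrow$ is $2$-vanishing of degree $2^{n-s(n)}\le2^{n-1}$.
In case (i) of Lemma~\ref{cases} we have $2^{n-s(n)}=(t_0+t_1)2^{n-2}$.
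For even $n$ this forces $s(n)=1$ and $\Psi=H$.
For odd $n$ it forces $s(n)=2$ and $\Psi=H^\pm$.
By Proposition~\ref{products}(3), $\psi$ is then one of the listed spin
products.

By Theorem~\ref{gap}, it remains to treat cases (ii) and (iii) for $5\le n\le8$.
We use throughout that $[\la]$ and $[\la']$ occur together.

For $n=5$ we have $\Psi(1)=8$, while $[3,2]$ has degree $5$.
For $n=7$ we have $\Psi(1)=16$, while $[5,2]$, $[4,3]$, $[4,2,1]$ have degrees
$14$, $14$, $35$.
None of these partitions is symmetric, so both values of $n$ are excluded.

For $n=6$ we have $\Psi(1)=16$, which excludes $[4,2]$, of degree $9$.
If $[3,3]$ occurs, it contributes $10$ together with its transpose, and by
Lemma~\ref{relations}(1) with $b=3$ a hook of degree $10$ also occurs.
This is too much, so $\Psi=[3,2,1]$.

For $n=8$ we have $\Psi(1)=128$.
This excludes $[4,3,1]$, of degree $70$, and by Proposition~\ref{inequality} it
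excludes $[6,2]$.
Suppose that $[4,4]$ or $[5,3]$ occurs.
Then $m_3=m_4>0$ by Lemma~\ref{relations}(1) with $b=4$, and these two hooks
contribute at least $70$.
In the case of $[4,4]$, Lemma~\ref{relations}(3) gives the further constituent
$[4,2,1^2]$ of degree $90$, which is impossible.
In the case of $[5,3]$, of degree $28$, we have accounted for $126$, so the rest
of $\Psi$ consists of linear characters.
Then $t_0>0$, and so $m_2>0$, a contradiction.
Hence $[5,2,1]$, of degree $64$, occurs, and $\Psi=[5,2,1]+[3,2,1^3]$.
\qed

\begin{rem}{\rm
Together with \cite{MZ}, Theorem~\ref{main} completes the determination of the
pairs $(G,p)$, with $G$ a finite simple group, for which $G$ has a
Steinberg-like character.
The exceptional character for $n=8$ is the Steinberg character of
$A_8\cong{\rm GL}_4(2)$; it shows that the hypothesis $n\ge9$ in
Theorem~\ref{gap} is needed.
In \cite{MZ}, characters that are only required to restrict to the regular
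character of a Sylow subgroup are also considered.
Lemma~\ref{restrict} is not available for this wider class, and we make no
claim about it.
}\end{rem}

\section{Even-cycle-intersecting families}

A family $\cF\subseteq S_n$ is {\em even-cycle-intersecting} if
$\sigma\tau^{-1}$ has a cycle of even length for all distinct
$\sigma,\tau\in\cF$.
Let $\omega(n)$ be the largest size of such a family.
A Sylow $2$-subgroup is an example, so $\omega(n)\ge2^{n-s(n)}$.
Lindzey \cite{L} proved $\omega(n)\le2^{n-1}$, thereby confirming a conjecture
of K\"orner on reversing families.
This determines $\omega(n)$ when $n$ is a power of~$2$.
He conjectured that for every $n$ the extremal families are the Sylow
$2$-subgroups and their two-sided translates \cite[Conjecture~16]{L}.

For odd $n$, the splitting of $H$ by the critical classes improves the upper
bound. The argument is the usual one of Delsarte and Hoffman; with $H$ in place
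of $H^+$ it gives Lindzey's bound.

\begin{prop}\label{upper}
For odd $n\ge5$ we have $\omega(n)\le2^{n-2}$.
\end{prop}

\proof
Let $\cF$ be even-cycle-intersecting.
For an irreducible character $\chi$, afforded by a unitary representation $R$,
put $T=\sum_{\sigma\in\cF}R(\sigma)$.
Then $\sum_{\sigma,\tau\in\cF}\chi(\sigma\tau^{-1})={\rm tr}(TT^*)\ge0$.
Since $H^+$ is $2$-vanishing and contains $[n]$, we obtain
$$|\cF|\cdot2^{n-2}=\sum_{\sigma,\tau\in\cF}H^+(\sigma\tau^{-1})\ge|\cF|^2\:,$$
as claimed.
\qed

By Theorem~\ref{main}, for $n\ge 9$ this method can only reach the Sylow order
when $n=2^k$ or $2^k+1$.
In fact, there are usually larger families.

\begin{lm}\label{glue}
For $a\ge2$ and $b\ge1$ we have
$$\omega(2b)\ge2^b\,\omega(b)\:,\qquad
\omega(a+b-1)\ge\tfrac12\,\omega(a)\,\omega(b)\:.$$
\end{lm}

\proof
The preimage in $S_2\wr S_b\le S_{2b}$ of an even-cycle-intersecting family in
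$S_b$ is again even-cycle-intersecting. This gives the first inequality.

For the second, let $X=\{1,\ldots,a\}$ and $Y=\{a,\ldots,a+b-1\}$.
Choose even-cycle-intersecting families $\mathcal A$ on $X$ and $\mathcal B$ on
$Y$ such that all members of $\mathcal A$ have the same sign,
$|\mathcal A|\ge\omega(a)/2$ and $|\mathcal B|=\omega(b)$.
Take two different pairs $(\alpha,\beta)$ and $(\alpha_1,\beta_1)$ in
$\mathcal A\times\mathcal B$.
The quotient $(\beta\alpha)(\beta_1\alpha_1)^{-1}$ is conjugate to
$\pi=(\beta_1^{-1}\beta)(\alpha\alpha_1^{-1})$.
If $\alpha=\alpha_1$, then $\pi$ is conjugate to $\beta\beta_1^{-1}$ and has an
even cycle.
Otherwise $\alpha\alpha_1^{-1}$ is an even permutation with an even cycle, so it
has at least two even cycles.
One of them avoids the point $a$.
It is disjoint from $Y$, and hence it is a cycle of $\pi$.
Thus the products $\beta\alpha$ are distinct and form an
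even-cycle-intersecting family.
\qed

\begin{theorem}\label{families}
Write $n=2^k+n_0$ with $0\le n_0<2^k$, and let $r(n)$ be the number of maximal
runs of ones in the binary expansion of $n_0$. Then
$$\omega(n)\ge2^{\,n-1-r(n)}\:.$$
In particular, the following holds.
\begin{enumerate}
\item[(1)] If $n=2^k+2^j-1\ge5$ with $1\le j\le k$, then $\omega(n)=2^{n-2}$.
\item[(2)] If the binary expansion of $n_0$ has two adjacent ones, then
$\omega(n)>|S_n|_2$.
\end{enumerate}
\end{theorem}

\proof
We use induction on $n$, the case $n=1$ being trivial.
If $n$ is even, then $r(n/2)=r(n)$, and the first inequality of
Lemma~\ref{glue} applies.
If $n>1$ is odd, let $j$ be the length of the last run of ones in $n_0$, and
put $b=n-2^j+1$.
Then $r(b)=r(n)-1$.
Since $\omega(2^j)\ge2^{2^j-1}$, the second inequality gives
$$\omega(n)\ge\tfrac12\cdot2^{2^j-1}\cdot2^{\,b-r(n)}=2^{\,n-1-r(n)}\:.$$
In (1) we have $r(n)=1$, so equality follows from Proposition~\ref{upper}.
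For (2), note that $|S_n|_2=2^{n-1-s(n_0)}$ and $r(n)<s(n_0)$.
\qed

\begin{rem}{\rm
The condition in (2) holds for a set of integers of density~$1$, so
\cite[Conjecture~16]{L} fails for almost all~$n$.
The first such case is $n=7$.
Take the Klein four-group $V$ on $\{1,2,3,4\}$ and a dihedral group $D$ of
order~$8$ on $\{4,5,6,7\}$.
Then the set $DV$ is even-cycle-intersecting and has $32$ elements, while
$|S_7|_2=16$.
For $n=2^{k+1}-1$, the maximum exceeds the Sylow order by the factor $(n+1)/4$.
For small $n$, the bounds are the powers of $2$ with the following exponents:
\begin{center}
\small
\begin{tabular}{|l||c|c|c|c|c|c|c|c|c|c|c|c|}
\hline\hline
$n$ & 5&6&7&8&9&10&11&12&13&14&15&16\\
\hline
Sylow order & 3&4&4&7&7&8&8&10&10&11&11&15\\
lower bound & 3&4&5&7&7&8&9&10&10&12&13&15\\
upper bound & 3&5&5&7&7&9&9&11&11&13&13&15\\
\hline\hline
\end{tabular}
\end{center}
Since $r(n)\le(k+1)/2$, we have $2^n/\sqrt{8n}\le\omega(n)\le2^{n-1}$ for all
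$n$.
We do not know the exact value of $\omega(n)$ in general, nor whether
$\omega(n)/2^n$ is bounded away from zero.
}\end{rem}

\end{document}
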